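\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Hun}{\mathbf{H}_1(p)}
\newcommand{\Hdeux}{\mathbf{H}_2}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Deviations for slowly mixing Markov chains]{A short proof of the
deviation inequalities for slowly mixing Markov chains}
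\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large and moderate deviation inequalities of
Dedecker, Gouëzel and Merlevède for bounded functions of polynomially mixing
Markov chains. Kolmogorov's maximal inequality, applied after the first
passage at a given level, yields a linear recursion for the tail
probabilities. Iterating it produces both the polynomial and the Gaussian
term. The same argument gives the Gaussian term that these authors expected
at the critical exponent, and it applies to sequences which are not
Markovian.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $S_n$ be the partial sums of a bounded, centered, stationary sequence
whose strong mixing coefficients are $O(n^{1-p})$, with $p>2$. It follows
from Rio's Fuk--Nagaev inequality \cite[Theorem~6.2]{Rio} that, for every
$r\geq 1$,
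\begin{equation}\label{eq:rio}
  \p\Big(\max_{1\leq k\leq n}\abs{S_k}\geq x\Big)
  \leq C_r\Big(\frac{n}{x^p}+\frac{n^{r/2}}{x^r}\Big).
\end{equation}
The Markov chains attached to dynamical systems usually fail to be strongly
mixing, and forget their starting point only when tested against regular
functions. For observables of bounded variation, Dedecker and Merlevède
\cite{DM17} obtained \eqref{eq:rio} under a weaker form of dependence, in the
range $2(p-1)<r<2p$. Dedecker, Gouëzel and Merlevède \cite{DGM} then treated
Markov chains which mix polynomially on an algebra of functions, and replaced
the last term of \eqref{eq:rio} by a Gaussian one.

The purpose of this note is to prove their theorem by an elementary second
moment argument. We begin with their assumptions.

\smallskip

Throughout, $(Y_i)_{i\in\Z}$ is a stationary Markov chain on a space $\calX$.
We write $K$ for its transition operator and $\pi$ for the law of $Y_0$. We
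fix a normed space $(\calB,\norm{\cdot})$ of measurable real functions on
$\calX$ which contains the constants.

\begin{definition}
The norm $\norm{\cdot}$ is called a Banach algebra norm on bounded functions
when $\calB$ is stable under products, with $\norm{fg}\leq\norm{f}\norm{g}$
and $\norm{f}_\infty\leq\norm{f}$ for $f,g\in\calB$.
\end{definition}

\begin{definition}
For $p>1$, the conditions $\Hun$ and $\Hdeux$ ask respectively for constants
$C_1$ and $C_2$ such that, for every $f\in\calB$ and every $n\geq1$,
\begin{gather*}
  \pi\big(\abs{K^nf-\pi(f)}\big)\leq C_1\norm{f}\,n^{1-p}, \tag*{$\Hun$}\\
  K^nf\in\calB\quad\text{and}\quad\norm{K^nf}\leq C_2\norm{f}. \tag*{$\Hdeux$}
\end{gather*}
\end{definition}

The following statement is \cite[Theorem~1.4]{DGM}, with a stronger
conclusion in Item~(2).

\begin{theorem}\label{thm:main}
Suppose that $\Hun$ holds for some $p>1$ and some Banach algebra norm on
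bounded functions. For $f\in\calB$, $n\geq1$ and $x>0$, put
\[
  P_n(x)=\p\Big(\max_{1\leq k\leq n}
  \abs[\Big]{\sum_{i=1}^k(f(Y_i)-\pi(f))}\geq x\Big).
\]
\begin{enumerate}
\item If $p>2$ and $\Hdeux$ holds, then
\begin{equation}\label{eq:main1}
  P_n(x)\leq\kappa nx^{-p}+\kappa\exp\Big(-\frac{x^2}{\kappa n}\Big).
\end{equation}
\item If $p=2$ and $\Hdeux$ holds, then
\begin{equation}\label{eq:main2}
  P_n(x)\leq\kappa nx^{-2}+\kappa\exp\Big(-\frac{x^2}{\kappa n\log n}\Big),
\end{equation}
the last term being read as $0$ when $n=1$. In particular, for every $r>0$,
\begin{equation}\label{eq:main2r}
  P_n(x)\leq\kappa nx^{-2}+\kappa_r(n\log n)^{r/2}x^{-r}.
\end{equation}
\item If $1<p<2$, then $P_n(x)\leq\kappa nx^{-p}$.
\end{enumerate}
The constant $\kappa$ depends only on $p$, $\norm{f}$, $C_1$ and, in the
first two items, $C_2$. The constant $\kappa_r$ depends only on $\kappa$ and
$r$.
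\end{theorem}

\begin{remark}
For $p=2$, the bound proved in \cite{DGM} is \eqref{eq:main2r} with
$r\in(2,4)$. Its extension to all $r>2$, and the bound \eqref{eq:main2}, are
left open in Remark~1.6 there. The examples of \cite[Section~4]{DGM} show
that the order of the term $nx^{-p}$ is optimal.
\end{remark}

The chain enters the proof only through two estimates, which make sense for
any sequence $(X_i)_{i\geq1}$ adapted to a filtration $(\calF_i)_{i\geq0}$
and such that $\abs{X_i}\leq1$. Write $\E_s=\E(\,\cdot\mid\calF_s)$. The
estimates are that, for some constant $A$ and all integers $s\geq0$ and
$\ell\geq k\geq1$,
\begin{align}
  \norm{\E_s(X_{s+k})}_1&\leq Ak^{1-p},\label{eq:D1}\\
  \norm{\E_s(X_{s+k}X_{s+\ell})-\E(X_{s+k}X_{s+\ell})}_1
  &\leq Ak^{1-p}.\label{eq:D2}
\end{align}
For such a sequence, we set $S_0=0$ and
\[
  S_n=\sum_{i=1}^nX_i,\qquad S_n^*=\max_{0\leq k\leq n}\abs{S_k},\qquad
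  \sigma_n^2=1+2A\sum_{k=1}^nk^{1-p}.
\]
Items (1) and (2) are special cases of the next result.

\begin{theorem}\label{thm:general}
Let $(X_i)_{i\geq1}$ be an adapted sequence with $\abs{X_i}\leq1$, satisfying
\eqref{eq:D1} and \eqref{eq:D2} for some $p>1$. Then, for all $n\geq1$ and
$x>0$,
\begin{equation}\label{eq:general}
  \p(S_n^*\geq24x)\leq2^{p+2}A\,\frac{n}{x^p}
  +\exp\Big(1-\frac{x^2}{2^{p+1}n\sigma_n^2}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The introduction of \cite{DGM} raises the possibility of such inequalities
outside the Markovian setting. Theorem~\ref{thm:general} assumes neither the
Markov property nor stationarity. For instance, \eqref{eq:D1} and
\eqref{eq:D2} hold, after normalization, for the strongly mixing sequences of
\eqref{eq:rio}.
\end{remark}

Let us compare the argument with earlier ones, and say what it borrows.

\begin{enumerate}
\item The proof in \cite{DGM} for $p\geq2$ works with blocks of length
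$n^{1/p}$ nested in blocks of length of order $x$. It uses Freedman's
exponential inequality \cite{Freedman}, a moment inequality of Rio
\cite[Theorem~2.5]{Rio}, and two applications of a deviation bound derived
from the Rosenthal inequality of Merlevède and Peligrad \cite{MP}. Each
application leaves four terms to estimate, and the second one involves
conditional expectations of products of four variables. None of these tools
is needed below.

\item Fuk--Nagaev inequalities for stationary sequences which need not be
Markovian were obtained by Merlevède and Rio \cite[Proposition~A.2]{MR} and
by Dedecker, Merlevède and Rio \cite[Theorem~2.1]{DMR}. The latter result,
proved by the Lindeberg method, gives \eqref{eq:main1} for $3<p<4$. It has
the asymptotic variance in the exponent, which \eqref{eq:general} does not.
However, the polynomial terms in these two inequalities are at best of order
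$nx^{-3}$ and $nx^{-4}$, so they do not reach larger values of $p$.

\item We take from \cite{DM08,DM17,DGM} the approximation of block sums by
martingales. Conditioning two blocks back and separating even from odd
indices is done as in the proof of \cite[Theorem~3.1]{DGM}. The case $a=0$ of
Lemma~\ref{lem:rec} is essentially \cite[Proposition~4]{DM08}, so our proof
of Item~(3) is the known one, written out in full.

\item Restarting a sum when it first reaches a given level is the classical
device behind the inequality of Hoffmann-Jørgensen \cite{HJ} and the
good-$\lambda$ inequalities for martingales \cite{Burkholder}. The gain of a
factorial from ordered times is familiar from Picard iteration. For
independent summands, it appears in the inequality of Klass and Nowicki
\cite{KN}; see also \cite[Section~3]{HMS}. What we add is the recursion of
Lemma~\ref{lem:rec} for dependent sequences, and a choice of unequal steps
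for which its iteration gives both terms of \eqref{eq:general} at once.
\end{enumerate}

Both theorems are proved in Section~\ref{sec:proof}. Besides Markov's
inequality, we only use Kolmogorov's maximal inequality: if $d_1,\dots,d_N$
are square integrable martingale differences and $t>0$, then
\begin{equation}\label{eq:kolmogorov}
  \p\Big(\max_{\ell\leq N}\abs[\Big]{\sum_{i=1}^\ell d_i}\geq t\Big)
  \leq\frac1{t^2}\sum_{i=1}^N\E(d_i^2).
\end{equation}

\section{Upper bounds for the deviation probabilities}\label{sec:proof}

We first check \eqref{eq:D1} and \eqref{eq:D2} for the chain. We then prove
one deviation inequality, which is used once when $p<2$ and is iterated when
$p\geq2$.

\subsection{Conditional moments of the chain}\label{sec:chain}

We may assume that $f\neq0$. Let $c=\pi(f)$, so that $\abs{c}\leq\norm{f}$,
and put
\[
  X_i=\frac{f(Y_i)-c}{2\norm{f}},\qquad\calF_i=\sigma(Y_j,\ j\leq i).
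\]
Then $\abs{X_i}\leq1$ and
\begin{equation}\label{eq:scaling}
  P_n(x)=\p\big(S_n^*\geq x/(2\norm{f})\big).
\end{equation}
Since $\E_s(f(Y_{s+k}))=K^kf(Y_s)$, the condition $\Hun$ gives \eqref{eq:D1}
with $A=C_1$.

Suppose that $\Hdeux$ also holds; testing it on a constant shows that
$C_2\geq1$. Given $\ell\geq k\geq1$, let $g=K^{\ell-k}f$ and $h=fg-cf-cg$.
Then $h\in\calB$ and $\norm{h}\leq3C_2\norm{f}^2$. As $(f-c)(g-c)=h+c^2$, the
Markov property gives
\[
  \E_s(X_{s+k}X_{s+\ell})-\E(X_{s+k}X_{s+\ell})
  =\frac{K^kh(Y_s)-\pi(h)}{4\norm{f}^2}.
\]
Applying $\Hun$ to $h$, we see that \eqref{eq:D1} and \eqref{eq:D2} both hold
with $A=C_1C_2$.

\subsection{A recursive deviation inequality}

Let now $(X_i)_{i\geq1}$ be any adapted sequence with $\abs{X_i}\leq1$, and
write
\[
  \Phi_m(a)=\p(S_m^*\geq a).
\]
To reach the level $a+6q$, the sum must first reach $a$ and then move by an
amount of order $q$. We estimate the second event with blocks of length $q$,
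counting a block only if the level $a$ has been reached at least $q$ steps
before it starts. Thanks to this delay, the square of the block is almost
uncorrelated with the decision to count it.

\begin{lemma}\label{lem:rec}
Assume \eqref{eq:D1} and \eqref{eq:D2}. For all integers $m\geq0$, $q\geq1$
and all real $a\geq0$,
\begin{equation}\label{eq:rec}
  \Phi_m(a+6q)\leq\frac{\sigma_q^2}{q^2}\sum_{k=0}^{m-1}\Phi_k(a)
  +\frac{2Am}{q^p}.
\end{equation}
When $a=0$, the assumption \eqref{eq:D2} is not needed.
\end{lemma}

\begin{proof}
For $i\geq0$, let
\[
  \xi_i=\un_{\{S^*_{iq}\geq a\}},\qquad B_i=S_{(i+2)q}-S_{(i+1)q},\qquad
  d_i=\xi_i\big(B_i-\E_{iq}(B_i)\big).
\]
The set $I=\{i\geq0:(i+2)q\leq m\}$ has at most $m/q$ elements. With the
convention that an empty maximum is $0$, we claim that
\begin{equation}\label{eq:path}
  S_m^*\leq a+3q+\max_{\ell\in I}\abs[\Big]{\sum_{i=0}^\ell\xi_iB_i}.
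\end{equation}
Indeed, consider $k\leq m$ with $\abs{S_k}>a+3q$. Let $j$ be the first index
with $\xi_j=1$, so that $\xi_i=\un_{\{i\geq j\}}$. By minimality,
$S^*_{jq}\leq a+q$, and therefore $k>(j+2)q$. Thus
$\ell=\lfloor k/q\rfloor-2$ belongs to $I$, satisfies $\ell\geq j$, and
\[
  S_k=S_{(j+1)q}+\sum_{i=0}^\ell\xi_iB_i+\big(S_k-S_{(\ell+2)q}\big).
\]
The first term is at most $a+2q$ in absolute value, and the last one at most
$q$. This proves \eqref{eq:path}.

The variable $d_i$ is $\calF_{(i+2)q}$-measurable and $\E_{iq}(d_i)=0$. Hence
$(d_{2i})$ and $(d_{2i+1})$ are two sequences of martingale differences. The
maximum in \eqref{eq:path} is bounded by the sum of three terms: the maximal
absolute partial sum of the $d_i$ over even $i\in I$, the same over odd
$i\in I$, and $\sum_{i\in I}\abs{\E_{iq}(B_i)}$. If $S_m^*\geq a+6q$, one of
them is at least $q$. By \eqref{eq:kolmogorov} and Markov's inequality,
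\begin{equation}\label{eq:three}
  \Phi_m(a+6q)\leq\frac1{q^2}\sum_{i\in I}\E(d_i^2)
  +\frac1q\sum_{i\in I}\norm{\E_{iq}(B_i)}_1.
\end{equation}

The block $B_i$ has $q$ terms, all of index larger than $iq+q$. Summing
\eqref{eq:D1} over these terms, and \eqref{eq:D2} over their $q^2$ pairs,
gives
\begin{equation}\label{eq:blocks}
  \norm{\E_{iq}(B_i)}_1\leq Aq^{2-p},\qquad
  \norm{\E_{iq}(B_i^2)-\E(B_i^2)}_1\leq Aq^{3-p}.
\end{equation}
Moreover $\abs{\E(X_sX_{s+k})}\leq\norm{\E_s(X_{s+k})}_1\leq Ak^{1-p}$, so
that $\E(B_i^2)\leq q\sigma_q^2$. Since $\xi_i$ is an $\calF_{iq}$-measurable
indicator with mean $\Phi_{iq}(a)$, we obtain
\begin{equation}\label{eq:variance}
  \E(d_i^2)\leq\E\big(\xi_i\,\E_{iq}(B_i^2)\big)
  \leq q\sigma_q^2\,\Phi_{iq}(a)+Aq^{3-p}.
\end{equation}
Finally, $\Phi_k(a)$ is nondecreasing in $k$, whence
$q\sum_{i\in I}\Phi_{iq}(a)\leq\sum_{k=0}^{m-1}\Phi_k(a)$. Inserting these
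bounds in \eqref{eq:three} gives \eqref{eq:rec}.

If $a=0$, then $\xi_i=1$, and \eqref{eq:variance} follows from
$\E(B_i^2)\leq q\sigma_q^2$ alone. The second bound in \eqref{eq:blocks},
which was the only use of \eqref{eq:D2}, is then unnecessary.
\end{proof}

\subsection{Proof of Item (3) in Theorem~\ref{thm:main}}

Take $(X_i)$ as in Section~\ref{sec:chain}, with $A=C_1$. For $1<p<2$ we have
$\sum_{k=1}^qk^{1-p}\leq q^{2-p}/(2-p)$. Lemma~\ref{lem:rec} with $a=0$
therefore gives
\[
  \Phi_n(6q)\leq Dnq^{-p},\qquad\text{where }D=1+2A+\frac{2A}{2-p}.
\]
For $x\geq6$, the choice $q=\lfloor x/6\rfloor\geq x/12$ yields
$\Phi_n(x)\leq12^pDnx^{-p}$. For $x<6$, this bound exceeds $1$ and so holds
as well. We conclude by \eqref{eq:scaling}. \qed

\subsection{Proof of Theorem~\ref{thm:general} and of Items (1) and (2) in
Theorem~\ref{thm:main}}

Here is the idea. We go down from a level of order $x$ to the level $0$ by
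applying \eqref{eq:rec} $L$ times, with block lengths $q_1,\dots,q_L$. The
successive time indices are ordered, so the $j$-th application contributes a
factor $n\sigma_n^2/(jq_j^2)$, rather than $n\sigma_n^2/q_j^2$. To make this
factor small, it suffices to take $q_j$ of order $\sqrt{n\sigma_n^2/j}$. Such
steps add up to about $\sqrt{n\sigma_n^2L}$, so there is room for $L$ of order
$x^2/(n\sigma_n^2)$ of them: this is the source of the Gaussian term. We also
add $2^{-j}x$ to $q_j$. This costs at most $x$ in total, and it bounds the
accumulated errors by a geometric series with sum of order $nx^{-p}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R=2^{p+1}$ and $L=\lfloor x^2/(Rn\sigma_n^2)\rfloor$. If $L=0$, the right
side of \eqref{eq:general} exceeds $1$. If $24x>n$, the left side vanishes.
We thus assume that $L\geq1$ and $24x\leq n$, which implies $L\leq x$. Put
\[
  q_j=\Big\lceil\frac{x}{2^j}+\frac{x}{\sqrt{jL}}\Big\rceil,
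  \qquad1\leq j\leq L.
\]
Since $\sum_{j=1}^Lj^{-1/2}\leq2\sqrt L$, we have
$\sum_{j=1}^Lq_j\leq x+2x+L\leq4x$. In particular $q_j\leq n$, so
$\sigma_{q_j}^2\leq\sigma_n^2$. The two terms in the definition of $q_j$ give
\begin{equation}\label{eq:steps}
  \frac1{q_j^p}\leq\frac{2^{jp}}{x^p}\qquad\text{and}\qquad
  \frac{n\sigma_n^2}{jq_j^2}\leq\frac{n\sigma_n^2L}{x^2}\leq\frac1R.
\end{equation}

Consider the levels $a_j=6(q_{j+1}+\dots+q_L)$, which decrease from
$a_0\leq24x$ to $a_L=0$. Let $k_0=n$, $u_0=\Phi_n(a_0)$ and, for
$1\leq j\leq L$,
\[
  u_j=\frac{j!}{n^j}\sum_{n>k_1>\dots>k_j\geq0}\Phi_{k_j}(a_j).
\]
This sum has $\binom nj\leq n^j/j!$ terms, so $u_j\leq1$. As
$a_{j-1}=a_j+6q_j$, Lemma~\ref{lem:rec} gives
\[
  \Phi_{k_{j-1}}(a_{j-1})
  \leq\frac{\sigma_n^2}{q_j^2}\sum_{0\leq k_j<k_{j-1}}\Phi_{k_j}(a_j)
  +\frac{2An}{q_j^p}.
\]
Sum this over the $\binom n{j-1}$ choices of $k_1,\dots,k_{j-1}$, multiply by
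$(j-1)!/n^{j-1}$, and use \eqref{eq:steps}. The result is
\[
  u_{j-1}\leq\frac{n\sigma_n^2}{jq_j^2}\,u_j+\frac{2An}{q_j^p}
  \leq\frac{u_j}{R}+\frac{2An}{x^p}\,2^{jp},\qquad1\leq j\leq L.
\]
Chaining these $L$ inequalities, and noting that $R^{1-j}2^{jp}=R\,2^{-j}$,
we get
\[
  \p(S_n^*\geq24x)\leq u_0
  \leq R^{-L}u_L+\frac{2An}{x^p}\sum_{j=1}^LR^{1-j}2^{jp}
  \leq R^{-L}+2RA\,\frac{n}{x^p}.
\]
Since $R^{-L}\leq e^{-L}\leq\exp\big(1-x^2/(Rn\sigma_n^2)\big)$, this proves
\eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Items (1) and (2) in Theorem~\ref{thm:main}]
Take $(X_i)$ as in Section~\ref{sec:chain}, with $A=C_1C_2$, and let
$b=48\norm{f}$. By \eqref{eq:scaling}, Theorem~\ref{thm:general} applied to
$x/b$ reads
\[
  P_n(x)\leq2^{p+2}Ab^p\,\frac n{x^p}
  +\exp\Big(1-\frac{x^2}{2^{p+1}b^2\,n\sigma_n^2}\Big).
\]
If $p>2$, then $\sigma_n^2\leq1+2A(p-1)/(p-2)$, and \eqref{eq:main1} follows.
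If $p=2$ and $n\geq2$, then $\sigma_n^2\leq1+2A(1+\log n)\leq(2+6A)\log n$,
which gives \eqref{eq:main2}. For $n=1$, Markov's inequality gives directly
$P_1(x)\leq4\norm{f}^2x^{-2}$. Finally, \eqref{eq:main2r} follows from
\eqref{eq:main2} because $t^{r/2}e^{-t}$ is bounded on $(0,\infty)$.
\end{proof}

\end{document}
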